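\documentclass[oneside,a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Qc}{\mathcal{Q}_c}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}

\title[Free discontinuity functionals with determinant constraints]{Lower semicontinuity and relaxation for free discontinuity functionals with determinant constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

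\begin{document}

\begin{abstract}
We characterize the lower semicontinuity of brittle fracture energies whose bulk density may be infinite outside $\{\det>0\}$ or $\{\det=1\}$. The result holds in every dimension and for an arbitrary gap between the lower and the upper growth exponent. The necessary and sufficient condition is Morrey's inequality, tested with deformations that carry cracks of vanishing area. For densities with Ogden-type growth we prove an integral formula for the relaxation, without assuming that the density or its envelope is polyconvex. The main tool is a cut-off that joins two deformations through an exactly incompressible layer, at vanishing cost in elastic energy and in crack area.
\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of brittle fracture, the deformation $u\colon\Omega\to\R^d$ of a body $\Omega\subset\R^d$ is governed by an energy of the form
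\begin{equation}\label{e:G}
\G(u)=\int_\Omega W(\nabla u)\,dx+\int_{J_u}g(x,[u],\nu_u)\,d\Hd .
\end{equation}
Here $J_u$ is the crack, $[u]$ its opening and $\nu_u$ its normal. If $W(F)$ grows like $|F|^p$ with $p>1$, quasiconvexity of $W$ and $BV$-ellipticity of $g$ give lower semicontinuity, by the theorems of Ambrosio \cite{A90,A94}. The relaxation of $\G$ was computed in \cite{BFLM}. Almi, Reggiani and Solombrino \cite{ARS} extended both results to densities comparable with a generalized Orlicz function of $|F|$.

All these hypotheses bound $W(F)$ in terms of $|F|$. They exclude the stored energies of finite elasticity, such as
\begin{equation}\label{e:ogden}
|F|^p+|\cof F|^r+(\det F)^s+(\det F)^{-s}\ \text{ on }\{\det F>0\},
\qquad |F|^p\ \text{ on }\{\det F=1\},
\end{equation}
extended by $+\infty$, and all multi-well densities with the same growth. Lower semicontinuity and relaxation under $(p,q)$-growth and determinant constraints are left as an open direction in \cite{ARS}.

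For such energies the known semicontinuity theorems in $SBV$ assume polyconvexity \cite{A94,DL,FLMV}. The difficulty is already present without cracks, where it underlies the first problem in Ball's list \cite{B02}. To use a Morrey-type inequality one has to change the boundary values of a sequence, and interpolating between two deformations destroys the sign of the determinant. Even for finite densities with $(p,q)$-growth, the cut-off of Fonseca and Mal\'y \cite{FM} needs $q<pd/(d-1)$, and the relaxed functional can fail to be subadditive beyond that range \cite{AD}.

In the Sobolev setting several results circumvent this obstruction. Conti and Dolzmann \cite{CD} obtain a relaxation formula under determinant constraints, provided that the quasiconvex envelope is polyconvex. In the plane, principal quasiconvexity is a sufficient condition for semicontinuity \cite{AFGKK}. Closed quasiconvexity is sufficient in every dimension, and it is necessary if one allows sequences that are only approximately gradients \cite{K}. For subcritical exponents the constraint is known to be lost in weak limits \cite{KRW}.

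This paper shows that the obstruction disappears when the body can break. We only assume that $W(F)\ge a|F|^p-b$ for all $F$, and that $W(F)\le b(1+|F|^q)$ when $\det F=1$. The exponents $1<p\le q<\infty$ are arbitrary, and nothing is required from above at other matrices. Let $\Qc W(\xi)$ be the least energy of a unit cube with boundary values $\xi x$, among deformations with cracks of vanishing area.

Theorem \ref{t:lsc} states that $\G$ is lower semicontinuous if and only if $\Qc W=W$. Theorem \ref{t:relax} and Corollary \ref{c:ogden} identify $\Qc W$ as the bulk density of the relaxed functional. They cover compressible and incompressible multi-well energies in three dimensions. To our knowledge, no characterization and no general relaxation formula were available for these energies.

The new tool is Theorem \ref{t:cut}. It joins two sequences with the same limit through a thin layer in which $\det\nabla w=1$, while the $L^q$ norm of the gradient in the layer and the area of the new cracks both tend to zero. We first replace the sequences by Lipschitz maps on most of the layer, as in \cite{A94}. We then fill each small cube of the layer by a piecewise affine map on a Whitney triangulation, and correct the determinant in each simplex by opening a tiny hole. The correction is Ball's incompressible radial cavitation \cite{B82} where the determinant is positive, and a radial eversion where it is negative. The relative size of the holes decreases geometrically towards the boundary of the cube. It decreases fast enough to make their total area small, and slowly enough to keep the gradient in $L^q$.

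The lower bound then follows by blow-up. For the upper bound we adapt to maps with jumps the method of \cite{CD}, in which microstructure is inserted by composition and its position is chosen by averaging.

\subsection*{Outlook and open problems}
We do not decide for which growth conditions the cracks can be dropped from the test maps. That question is tied to Ball's problem. We impose the determinant constraint but not global injectivity. The sufficiency part of Theorem \ref{t:lsc} applies in particular to injective deformations, but our recovery sequences need not be injective. For sequences of inhomogeneous energies we prove that $\Gamma$-limits are measures (Corollary \ref{c:gamma}); an integral representation of these limits is not proved here.

\subsection*{Plan of the paper}
Section \ref{s:not} fixes the notation, Section \ref{s:main} contains the statements, and Section \ref{s:prel} lists the known results that we use. The cut-off is constructed in Section \ref{s:cut}. Lower semicontinuity and relaxation are proved in Sections \ref{s:lsc} and \ref{s:relax}.

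\section{Notations}\label{s:not}

Throughout, $d\ge2$, $1<p\le q<\infty$, and $\Omega\subset\R^d$ is a nonempty bounded open set. We write $Y=(-\frac12,\frac12)^d$, and all cubes have faces parallel to those of $Y$. The Lebesgue measure of $E$ is $|E|$ and its reduced boundary is $\partial^*E$. Its perimeter is $\Per(E)$, and $\Per(E;A)$ is the perimeter relative to $A$.

For an open set $A$, the space $GSBV^p(A)$ consists of the maps $u\in GSBV(A;\R^d)$ with $\nabla u\in L^p$ and $\Hd(J_u)<\infty$; see \cite{AFP}. We call a sequence \emph{bounded} in $GSBV^p(A)$ if $\|\nabla u_k\|_{L^p}$ and $\Hd(J_{u_k})$ are bounded. A map is \emph{piecewise affine} if it is affine on each of countably many disjoint open sets that cover its domain up to a null set.

The functional \eqref{e:G} is set to $+\infty$ outside $GSBV^p(\Omega)$. Its lower semicontinuous envelope with respect to convergence in measure is denoted by $\overline\G$.

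\section{Main results}\label{s:main}

We make the following assumptions, with constants $a,b>0$.
\begin{itemize}
\item[(W1)] $W\colon\R^{d\times d}\to[0,+\infty]$ is Borel, $W(F)\ge a|F|^p-b$ for every $F$, and $W(F)\le b(1+|F|^q)$ whenever $\det F=1$.
\item[(g)] $g$ is Borel, $a\le g\le b$, and $g(x,\zeta,\nu)=g(x,-\zeta,-\nu)$. The surface integral in \eqref{e:G} is lower semicontinuous along bounded sequences in $GSBV^p(\Omega)$ that converge in measure.
\end{itemize}
Condition (g) holds for $g\equiv1$. It also holds for continuous $BV$-elliptic densities with these bounds \cite{A90}.

\begin{defn}\label{d:Q}
For $\xi\in\R^{d\times d}$ let
\[
\Qc W(\xi):=\lim_{\delta\downarrow0}\ \inf\Big\{\int_YW(\xi+\nabla\varphi)\,dx:\ \varphi\in GSBV^p(\R^d),\ \varphi=0\text{ outside }Y,\ \Hd(J_\varphi)\le\delta\Big\}.
\]
We say that $W$ is \emph{crack-quasiconvex} if $\Qc W=W$.
\end{defn}

The infimum increases as $\delta\downarrow0$, and $\Qc W\le W$. Jumps on $\partial Y$ are counted in $J_\varphi$. Up to the way the boundary datum is imposed, $\Qc W$ is the bulk cell formula of \cite{BFLM,ARS} applied to $\G$.

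\begin{thm}[Lower semicontinuity]\label{t:lsc}
Assume \textnormal{(W1)} and \textnormal{(g)}. Then $\Qc W$ is lower semicontinuous, and for every $u\in GSBV^p(\Omega)$
\begin{equation}\label{e:formula}
\overline\G(u)\ \ge\ \int_\Omega\Qc W(\nabla u)\,dx+\int_{J_u}g(x,[u],\nu_u)\,d\Hd .
\end{equation}
Moreover, $\G$ is lower semicontinuous with respect to convergence in measure if and only if $W$ is crack-quasiconvex.
\end{thm}

Crack-quasiconvexity implies $W^{1,p}$-quasiconvexity in the sense of \cite{BM}, since Sobolev test maps are admissible. It reduces to quasiconvexity when $W$ has $p$-growth, and it follows from polyconvexity when $p\ge d$; see Remark \ref{r:poly}.

For the relaxation we also use a structural condition.
\begin{itemize}
\item[(W2)] The set $\D=\{W<+\infty\}$ is either $\{\det>0\}$ or $\{\det=1\}$, and
\[
M(G):=\sup_{F\in\D}\frac{1+W(GF)}{1+W(F)}\longrightarrow1\qquad\text{as }G\to I,\ G\in\D .
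\]
\end{itemize}
This is implied by the usual bound $|DW(F)F^T|\le C(1+W(F))$ on the Kirchhoff stress \cite{B02}. It is preserved under finite minima, and so it holds for multi-well energies built from \eqref{e:ogden}. Note that $M(G_1G_2)\le M(G_1)M(G_2)$ and that $\D$ is a connected group. Hence (W2) makes $M$ finite and lower semicontinuous, and $W$ continuous, on $\D$. We set $M=+\infty$ outside $\D$.

\begin{thm}[Relaxation]\label{t:relax}
Assume \textnormal{(W1)} and \textnormal{(g)}, and let $u\in GSBV^p(\Omega)$. Equality holds in \eqref{e:formula} in each of the following cases.
\begin{itemize}
\item[(a)] $u$ is piecewise affine.
\item[(b)] \textnormal{(W2)} holds and $M(\nabla u)\in L^1(\Omega)$. The recovery sequence can then be taken equal to $u$ near $\partial\Omega$.
\item[(c)] $p=q<d$, $g\equiv1$, and $\Omega$ is Lipschitz. In this case $\Qc W$ is finite everywhere. It is the largest nonnegative quasiconvex function below $W$ with growth at most $p$.
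\end{itemize}
\end{thm}

\begin{cor}\label{c:ogden}
Assume \textnormal{(W1)}, \textnormal{(W2)} and \textnormal{(g)}. Suppose that $V/C\le1+W\le CV$ for a crack-quasiconvex function $V$ such that $V(GF)\le CV(G)V(F)$ for all $G,F\in\D$. Then
\[
\overline\G(u)=\int_\Omega\Qc W(\nabla u)\,dx+\int_{J_u}g(x,[u],\nu_u)\,d\Hd\qquad\text{for every }u\in GSBV^p(\Omega).
\]
Moreover $V/C\le1+\Qc W\le CV$, and $\Qc W$ is the largest crack-quasiconvex function below $W$.
\end{cor}

One can take for $V$ either of the functions \eqref{e:ogden}, with $p\ge d$ and $r,s\ge1$. For $d=3$ the first of them is also admissible when $p\ge2$, $r\ge p/(p-1)$ and $s>1$, by the semicontinuity theorem for polyconvex integrals in \cite{A94,DL}. The cofactor term may be omitted if $p\ge d$.

For densities that satisfy (W2) and grow like $|F|^p+(\det F)^s+(\det F)^{-s}$, or like $|F|^p$ on $\{\det F=1\}$, the relaxed Griffith energy on a Lipschitz domain is thus determined for every $p>1$. The constraint survives if $p\ge d$ and is lost if $p<d$.

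\section{Preliminaries}\label{s:prel}

We use the following known facts.

\begin{itemize}
\item[(P1)] \cite{AFP,DFT} The space $GSBV^p(A)$ is a vector space, and componentwise truncations of its elements belong to $SBV_{\rm loc}$. If $u,v\in GSBV^p(A)$ and $E$ has finite perimeter, then $u\chi_E+v\chi_{A\setminus E}\in GSBV^p(A)$. On $\partial^*E$ this map jumps only where the two traces differ.
\item[(P2)] \cite{A90,A94} Let $(u_k)$ be bounded in $GSBV^p(A)$, with $A$ bounded, and let $u_k\to u$ in measure. Then $u\in GSBV^p(A)$, $\nabla u_k\rightharpoonup\nabla u$ in $L^p$, and $\Hd(J_u)\le\liminf\Hd(J_{u_k})$. If $h$ is quasiconvex and $0\le h\le C(1+|\cdot|^p)$, then $\int_Ah(\nabla u)\le\liminf\int_Ah(\nabla u_k)$.
\item[(P3)] \cite[Theorem 5.34]{AFP} For $u\in BV(\R^d;\R^d)$ and $L>0$ there is an $L$-Lipschitz map $\tilde u$ with $|\{u\ne\tilde u\}|\le C|Du|(\R^d)/L$.
\item[(P4)] \cite{CCS} Let $u\in GSBV^p(4Y)$ with $\Hd(J_u)\le1$. There are a set $\omega\subset4Y$ and a map $\tilde u\in W^{1,p}(4Y;\R^d)$ such that $u=\tilde u$ outside $\omega$ and $|\omega|+\Per(\omega;4Y)\le C\Hd(J_u)$.
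\item[(P5)] \cite{CT} Let $\Omega$ be Lipschitz and let $u\in GSBV^p(\Omega)$ be bounded. There are relatively closed sets $\Gamma_n\subset\Omega$ and maps $u_n\in W^{1,\infty}(\Omega\setminus\Gamma_n;\R^d)$ such that $u_n\to u$ in $L^1$, $\nabla u_n\to\nabla u$ in $L^p$, and $\limsup\Hd(\Gamma_n)\le\Hd(J_u)$.
\end{itemize}

Finally, let $\varphi\in GSBV^p(\R^d)$ have bounded support and let $t>0$. Apply the coarea formula to $|\varphi|$ truncated between $t$ and $2t$. It yields $t'\in(t,2t)$ with
\begin{equation}\label{e:coarea}
\Per(\{|\varphi|>t'\})\le\frac1t\int_{\{|\varphi|>t\}}|\nabla\varphi|\,dx+\Hd(J_\varphi).
\end{equation}

\section{An incompressible cut-off}\label{s:cut}

\subsection{Filling a cube}
We first show that any Lipschitz boundary datum is attained by an incompressible map with very small cracks.

\begin{lem}\label{l:fill}
Let $w\colon\overline Y\to\R^d$ be $L$-Lipschitz and let $\eta\in(0,1)$. There is $z\in SBV(Y;\R^d)$ with $\det\nabla z=1$ a.e.\ and
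\[
|z-w|\le C(1+L)\dist(\cdot,\partial Y),\qquad
\Hd(J_z)\le C\eta^{d-1},\qquad
\int_Y|\nabla z|^q\,dx\le C\eta^{-q}(1+L)^q,
\]
where $C=C(d,q)$. If $q<d$, the last estimate holds without the factor $\eta^{-q}$.
\end{lem}

\begin{proof}
\textbf{Step 1: a labelled triangulation.}
Decompose $Y$ into dyadic Whitney cubes. For $x\in Y$ take a smallest closed Whitney cube that contains $x$. The \emph{cell} of $x$ is the relatively open face of this cube, of any dimension from $0$ to $d$, that contains $x$.

If a face of a Whitney cube has a relative interior point in a smaller Whitney cube, then the whole face is covered by smaller Whitney cubes. Hence the cells partition $Y$, and the relative boundary of a cell is a union of cells of lower dimension. Triangulate the cells by induction on the dimension, coning the boundary of each cell from its centre. Give the centre of a $k$-dimensional cell the label $k$.

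We obtain a locally finite triangulation of $Y$ in which every $d$-simplex $T$ has exactly one vertex with each of the labels $0,\dots,d$. Adjacent Whitney cubes have comparable sizes. Therefore the simplices have finitely many shapes up to translations and dilations, and $s_T:=\diam T\le1$ is comparable with $\dist(T,\partial Y)$. There are $O(2^{j(d-1)})$ simplices with $2^{-j-1}<s_T\le2^{-j}$, so
\begin{equation}\label{e:sum}
\sum_Ts_T^{d-1+\gamma}<\infty\qquad\text{for every }\gamma>0 .
\end{equation}

\textbf{Step 2: a nondegenerate piecewise affine map.}
Let $e_1,\dots,e_d$ be the standard basis and let $e_0=0$. Define a continuous map $\beta$, affine on each simplex, by setting $\beta(v)=\dist(v,\partial Y)e_k$ at each vertex $v$ with label $k$. The edges of $T$ that issue from its vertex with label $0$ are mapped to multiples of $e_1,\dots,e_d$, of length comparable with $s_T$. Thus $|\nabla\beta|+|(\nabla\beta)^{-1}|\le C$.

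The piecewise affine interpolant $\hat w$ of $w$ satisfies $|\nabla\hat w|\le CL$. Put $y=\hat w+C_0(1+L)\beta$. If $C_0=C_0(d)$ is large, the smallest singular value of the gradient $A_T$ of $y$ on $T$ is at least $1$. Consequently
\[
|\det A_T|\ge1,\qquad|A_T|\le C(1+L),\qquad|y-w|\le C(1+L)s_T\ \text{ on }T .
\]

\textbf{Step 3: correction of the determinant.}
Fix $T$. Let $c$ be its barycentre and set $\alpha=\det A_T$. Let $N$ be the gauge of $T$ about $c$, so that $T=\{N\le1\}$ and $\nabla N\cdot(x-c)=N$. Define
\[
\rho(t)=\Big(1+\frac{t^d-1}{\alpha}\Big)^{1/d}\quad(0<t\le1),\qquad \eta_T=\eta\,s_T^{1/(2q)} .
\]
Then $\rho(1)=1$ and $\alpha\rho'\rho^{d-1}=t^{d-1}$. If $\alpha\ge1$ we have $t^d/\alpha\le\rho^d\le1$, and if $\alpha\le-1$ we have $1\le\rho^d\le2$. In both cases $0<\rho\le2$ and $|\rho'|\le1$. On $T$ we set
\[
z(x)=\begin{cases}
y(c)+\dfrac{\rho(N(x))}{N(x)}\,A_T(x-c)&\text{if }\eta_T<N(x)\le1,\\[2mm]
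y(c)+x-c&\text{if }N(x)\le\eta_T .
\end{cases}
\]
In the first region,
\[
\nabla z=A_T\Big(\frac\rho NI+\Big(\rho'-\frac\rho N\Big)\frac{x-c}{N}\otimes\nabla N\Big),
\qquad
\det\nabla z=\alpha\rho'\Big(\frac{\rho}{N}\Big)^{d-1}=1 .
\]
In the second region $\nabla z=I$. Hence $|\nabla z|\le C(1+L)/\max\{N,\eta_T\}$ and $|z-y|\le C(1+L)s_T$ on $T$.

Since $z=y$ on $\partial T$, the resulting map on $Y$ jumps only on the surfaces $\{N=\eta_T\}$. By \eqref{e:sum},
\[
\Hd(J_z)\le C\sum_T(\eta_Ts_T)^{d-1}\le C\eta^{d-1},
\]
and
\[
\int_Y|\nabla z|^q\,dx\le C(1+L)^q\eta^{-q}\sum_Ts_T^{d-1/2}\le C\eta^{-q}(1+L)^q .
\]
As $z$ is bounded and belongs to $SBV_{\rm loc}(Y)$, these estimates give $z\in SBV(Y)$. If $q<d$, we use $\int_TN^{-q}\le C|T|$ instead.
\end{proof}

The cracks cannot be avoided. For $q\ge d$, a map in $W^{1,q}$ with unit determinant and boundary values $w$ can exist only if $\int_Y\det\nabla w=1$.

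\subsection{Joining two sequences}

\begin{thm}[Incompressible cut-off]\label{t:cut}
Let $A'\Subset A$ and $B'\Subset B$ be bounded open sets. Let $(u_k)$ and $(v_k)$ be bounded sequences in $GSBV^p(A)$ and $GSBV^p(B)$, which converge in measure on $A\cap B$ to the same limit.

Then there are maps $w_k\in GSBV^p(A'\cup B')$ and disjoint open sets $P_k,S_k,R_k$, which cover $A'\cup B'$ up to a null set, with the following properties:
\begin{itemize}
\item[(i)] $A'\subset P_k\subset A$ and $B'\setminus A\subset R_k\subset B'$;
\item[(ii)] $w_k=u_k$ in $P_k$, $w_k=v_k$ in $R_k$, and $\det\nabla w_k=1$ a.e.\ in $S_k$;
\item[(iii)] $\displaystyle|S_k|+\int_{S_k}|\nabla w_k|^q\,dx+\Hd\big(J_{w_k}\setminus(P_k\cup R_k)\big)\to0$.
\end{itemize}
If $A'$ is a cube and $A\subset B'$, then $P_k\cup S_k$ can be taken to be, up to a null set, a cube contained in $A$.
\end{thm}

\begin{proof}
Distances between sets are measured here in the maximum norm. Choose $\varrho>0$ such that the closed $2\varrho$-neighbourhoods of $A'$ and $B'$ lie in $A$ and $B$, respectively. Let $K$ be their intersection, which is a compact subset of $A\cap B$.

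Fix $\varepsilon\in(0,1)$. By a diagonal argument, it suffices to make the quantity in (iii) at most $C\varepsilon$ for all large $k$, with $C$ independent of $\varepsilon$.

\textbf{Step 1: Lipschitz approximation.}
The sequences converge in measure on $A\cap B$. We can therefore truncate them at a height independent of $k$, changing them on sets of measure at most $\varepsilon/4$. After multiplication by a cut-off function equal to $1$ on $K$, the truncated sequences are bounded in $BV(\R^d)$. By (P3) there are a number $L=L(\varepsilon)$ and $L$-Lipschitz maps $\tilde u_k,\tilde v_k$ such that $u_k=\tilde u_k$ and $v_k=\tilde v_k$ on $K$, outside a set of measure at most $\varepsilon$.

Let $\delta\in(0,\varrho/2)$ be a number, to be fixed in terms of $\varepsilon$ and $L$. Let $Z_k$ be the set of points $x\in K$ at which at least one of the following conditions fails:
\begin{itemize}
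\item $u_k$ has approximate limit $\tilde u_k(x)$ at $x$;
\item $v_k$ has approximate limit $\tilde v_k(x)$ at $x$;
\item $|\tilde u_k(x)-\tilde v_k(x)|\le\delta$.
\end{itemize}
For large $k$ we have $|Z_k|\le2\varepsilon$. Fix such a $k$.

\textbf{Step 2: choice of the layer.}
By Fubini's theorem there is a translate of the grid of mesh $\delta$ whose hyperplanes meet $Z_k$ in a set of $\Hd$-measure at most $C\varepsilon/\delta$. Let $P^0$ be the union of the closed grid cubes that meet $A'$. Let $P^{j+1}$ be the union of those that meet $P^j$. The \emph{$j$-th layer} is the family of closed grid cubes that lie in $P^{j+1}$, do not lie in $P^j$, and meet $B'$.

For $0\le j<\lfloor\varrho/\delta\rfloor$ these layers consist of distinct cubes contained in $K$. Each point belongs to cubes of at most two layers. We can therefore choose $j$ in this range such that
\begin{equation}\label{e:layer}
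\#\{\text{cubes of the layer}\}\le C\delta^{1-d},\qquad
\Hd(Z_k\cap\Sigma)\le C\varepsilon .
\end{equation}
Here $\Sigma$ is the union of the boundaries of the cubes of the layer, and $C$ depends only on $d$, $\varrho$ and $|K|$.

Let $P_k$ be the part of $A'\cup B'$ in the interior of $P^j$. Let $S_k$ be its part in the interiors of the cubes of the layer, and let $R_k=B'\setminus P^{j+1}$. Then (i) holds, and the remaining points of $A'\cup B'$ lie in $\Sigma$.

\textbf{Step 3: filling the layer.}
Put
\[
\zeta=\max\{0,1-\dist(\cdot,P^j)/\delta\},\qquad
\tilde w=\zeta\tilde u_k+(1-\zeta)\tilde v_k .
\]
Consider a cube of the layer that is not contained in $Z_k$. On this cube $|\tilde u_k-\tilde v_k|\le C(1+L)\delta$, so $\tilde w$ is $C(1+L)$-Lipschitz there. Apply Lemma \ref{l:fill}, after rescaling, with $\eta^{d-1}=\varepsilon$. It provides a map $w_k$ on the cube with unit determinant and trace $\tilde w$. Its jump set has measure at most $C\varepsilon\delta^{d-1}$, and $\int|\nabla w_k|^q\le C(L,\varepsilon)\delta^d$ on the cube.

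On the other cubes of the layer let $w_k(x)=x$. Finally, let $w_k=u_k$ in $P_k$ and $w_k=v_k$ in $R_k$. By (P1), $w_k\in GSBV^p(A'\cup B')$, and (ii) holds.

We have $\zeta=1$ on $P^j$, and $\zeta=0$ outside the interior of $P^{j+1}$. Hence at $\Hd$-a.e.\ point of $\Sigma\setminus Z_k$ in $A'\cup B'$, both traces of $w_k$ equal $\tilde w$. By \eqref{e:layer},
\[
\Hd\big(J_{w_k}\setminus(P_k\cup R_k)\big)\le C\varepsilon,\qquad
|S_k|+\int_{S_k}|\nabla w_k|^q\,dx\le C(L,\varepsilon)\,\delta .
\]
It remains to take $\delta$ so small that the last term is at most $\varepsilon$.

If $A'$ is a cube, take $\delta$ to be an integer fraction of its side, and choose the grid so that no grid hyperplane contains a face of $A'$. Then every $P^j$ is a cube. This proves the last assertion.
\end{proof}

The construction does not depend on the energy. It therefore gives a fundamental estimate which is uniform over all densities satisfying our bounds.

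\begin{cor}\label{c:gamma}
Let $\G_k(u,A)$ be functionals of the form \eqref{e:G}, localized to open sets $A\subset\Omega$. Assume that their Borel densities $W_k(x,F)$ and $g_k$ satisfy the bounds in \textnormal{(W1)} and \textnormal{(g)} with fixed constants.

Then a subsequence $\overline\Gamma$-converges, in the sense of \cite[Chapter 16]{DM} and with respect to convergence in measure, to a functional $\mathcal F$. For every $u$, the set function $\mathcal F(u,\cdot)$ is the restriction of a Borel measure.
\end{cor}

\begin{proof}
Compactness and superadditivity are general properties \cite[Chapter 16]{DM}. Let $\mathcal F''$ be the $\Gamma$-upper limit, and apply Theorem \ref{t:cut} to recovery sequences for $u$ on $A$ and on $B$. The maps $w_k$ converge to $u$ in measure on $A'\cup B'$, and
\[
\G_k(w_k,A'\cup B')\le\G_k(u_k,A)+\G_k(v_k,B)+o(1).
\]
Thus $\mathcal F''(u,A'\cup B')\le\mathcal F''(u,A)+\mathcal F''(u,B)$. Hence the inner regular envelope $\mathcal F$ is subadditive, and the De Giorgi--Letta criterion \cite[Chapter 14]{DM} applies.
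\end{proof}

\section{Lower semicontinuity}\label{s:lsc}

We first transfer the test maps of Definition \ref{d:Q} to arbitrary open sets.

\begin{lem}\label{l:test}
Let $\Qc W(\xi)<\infty$ and let $O$ be a bounded open set. There are maps $\varphi_k\in GSBV^p(\R^d)$, vanishing outside $O$, such that $\varphi_k\to0$ in measure and
\[
\Hd(J_{\varphi_k})\to0,\qquad
\limsup_{k\to\infty}\int_OW(\xi+\nabla\varphi_k)\,dx\le|O|\,\Qc W(\xi).
\]
If $W(\xi)<\infty$, the convergence $\varphi_k\to0$ can be made uniform.
\end{lem}

\begin{proof}
Fix $k$. Cover $O$, up to a null set, by disjoint cubes $x_i+r_iY\subset O$ with $r_i\le1/k$, $i\ge1$. For each $i$ choose a test map $\psi_i$ with
\[
\int_YW(\xi+\nabla\psi_i)\,dx\le\Qc W(\xi)+\frac1k,\qquad\Hd(J_{\psi_i})\le\frac{2^{-i}}k .
\]
Set $\varphi_k=\sum_ir_i\psi_i((\cdot-x_i)/r_i)$. The partial sums are bounded in $GSBV^p$ by (W1). So (P2) gives $\varphi_k\in GSBV^p(\R^d)$ and $\Hd(J_{\varphi_k})\le1/k$. The energy bound is immediate.

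By \eqref{e:coarea} and the isoperimetric inequality,
\[
|\{|\psi_i|>R\}|^{1-1/d}\le C(R^{-1}+k^{-1})\qquad\text{for all }R>0,
\]
with $C$ independent of $i$ and $k$. Taking $R=kt$ shows that $|\{|\varphi_k|>t\}|\to0$ for every $t>0$.

Now let $W(\xi)<\infty$ and fix $t>0$. By \eqref{e:coarea} and H\"older's inequality, there are $t_k\in(t,2t)$ such that the measure and the perimeter of $\{|\varphi_k|>t_k\}$ tend to zero. Replacing $\varphi_k$ by $0$ on this set preserves the stated properties and gives $|\varphi_k|\le2t$. A diagonal argument concludes the proof.
\end{proof}

The next proposition removes the boundary condition from Definition \ref{d:Q}. This is where the cut-off is used. The matrix $\xi$ is not required to have finite energy.

\begin{prop}\label{p:affine}
Let $u_k\in GSBV^p(Y)$ converge in measure to $x\mapsto\xi x$, and let $\Hd(J_{u_k})\to0$. Then
\[
\liminf_{k\to\infty}\int_YW(\nabla u_k)\,dx\ge\Qc W(\xi).
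\]
\end{prop}

\begin{proof}
We may assume that the integrals converge to a finite limit $\ell$. Then $(u_k)$ is bounded in $GSBV^p(Y)$. Fix $r\in(0,1)$ and apply Theorem \ref{t:cut} with
\[
A'=rY,\qquad A=Y,\qquad B'=2Y,\qquad B=3Y,\qquad v_k(x)=\xi x .
\]
The map $\varphi_k=w_k-\xi x$ vanishes outside a cube $Y_k$ with $rY\subset Y_k\subset Y$. We extend it by zero to $\R^d$. It satisfies $\Hd(J_{\varphi_k})\to0$. Since $\det\nabla w_k=1$ in $S_k$, (W1) gives
\[
\int_{Y_k}W(\xi+\nabla\varphi_k)\,dx\le\int_YW(\nabla u_k)\,dx+b\int_{S_k}(1+|\nabla w_k|^q)\,dx\longrightarrow\ell .
\]
Rescaling $Y_k$ to $Y$, we obtain $\Qc W(\xi)\le r^{-d}\ell$. Now let $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lsc}]
\textbf{Step 1: semicontinuity of $\Qc W$.}
Let $\xi_n\to\xi$ with $\Qc W(\xi_n)<\infty$. By Lemma \ref{l:test} there are maps $\varphi_n\to0$ in measure with $\Hd(J_{\varphi_n})\to0$ and
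\[
\int_YW(\xi_n+\nabla\varphi_n)\,dx\le\Qc W(\xi_n)+\frac1n .
\]
Proposition \ref{p:affine}, applied to $\xi_nx+\varphi_n$, gives $\Qc W(\xi)\le\liminf\Qc W(\xi_n)$.

\textbf{Step 2: the lower bound.}
Let $u_k\to u$ in measure, with $\G(u_k)$ converging to a finite limit. The sequence is bounded in $GSBV^p(\Omega)$, so $u\in GSBV^p(\Omega)$ by (P2). By (g), it suffices to prove
\begin{equation}\label{e:bulk}
\liminf_{k\to\infty}\int_\Omega W(\nabla u_k)\,dx\ge\int_\Omega\Qc W(\nabla u)\,dx .
\end{equation}
Pass to a subsequence that realizes the lower limit. We may also assume that the measures $W(\nabla u_k)\,dx$ and $\Hd|_{J_{u_k}}$ converge weakly$^*$ in $\Omega$ to finite measures $\mu$ and $\lambda$.

For a.e.\ $x_0$, the map $u$ is approximately differentiable at $x_0$, and both measures have finite densities at $x_0$ with respect to Lebesgue measure. Fix such a point. Choose $r_n\to0$ such that neither measure charges the boundary of $x_0+r_nY$. If $k_n\to\infty$ fast enough, the maps
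\[
\hat u_n(y)=\frac{u_{k_n}(x_0+r_ny)-u(x_0)}{r_n},\qquad y\in Y,
\]
converge in measure to $\nabla u(x_0)y$ and satisfy
\[
\Hd(J_{\hat u_n})=O(r_n),\qquad
\int_YW(\nabla\hat u_n)\,dy\longrightarrow\frac{d\mu}{dx}(x_0).
\]
Proposition \ref{p:affine} yields $\frac{d\mu}{dx}(x_0)\ge\Qc W(\nabla u(x_0))$. Integrating over $\Omega$ proves \eqref{e:bulk}, and hence \eqref{e:formula}.

\textbf{Step 3: the characterization.}
If $\Qc W=W$, Step 2 shows that $\G$ is lower semicontinuous. Conversely, let $\G$ be lower semicontinuous and let $\Qc W(\xi)<\infty$. Take $\varphi_k$ from Lemma \ref{l:test} with $O=\Omega$. Since $g\le b$,
\[
|\Omega|\,W(\xi)=\G(\xi x)\le\liminf_{k\to\infty}\G(\xi x+\varphi_k)\le|\Omega|\,\Qc W(\xi).
\]
Hence $W=\Qc W$.
\end{proof}

\begin{rem}\label{r:poly}
Let $h\le W$ be quasiconvex, with $0\le h\le C(1+|\cdot|^p)$. Lemma \ref{l:test} and (P2) give $h\le\Qc W$.

If $p\ge d$, this applies to the positive part of any affine function of the minors that lies below $W$. So $\Qc W$ dominates every supremum of such functions. In particular, lower semicontinuous polyconvex densities are crack-quasiconvex when $p\ge d$. Also, for $p\ge d$, $\Qc W$ coincides with the usual quasiconvex envelope whenever that envelope is polyconvex and lower semicontinuous, which is the situation of \cite{CD}.
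\end{rem}

\begin{rem}
Theorem \ref{t:lsc} also holds for maps into $\R^m$, with no upper growth condition, if $W$ is real-valued, locally bounded and $p$-coercive. In Step 3 of the proof of Theorem \ref{t:cut} one keeps $\tilde w$ in the cubes not contained in $Z_k$, and takes $w_k=0$ in the others. The energy of the layer is then at most $C(L)\delta$.
\end{rem}

\section{Relaxation}\label{s:relax}

By Theorem \ref{t:lsc}, only upper bounds remain to be proved. We may assume that $\Qc W(\nabla u)\in L^1(\Omega)$.

\begin{proof}[Proof of Theorem \ref{t:relax}\textnormal{(a)}]
Let $u$ have gradient $\xi_i$ on the nonempty open set $O_i$, $i\ge1$, and fix $\varepsilon>0$. Lemma \ref{l:test} gives maps $\varphi^i$, vanishing outside $O_i$, such that
\[
\int_{O_i}W(\xi_i+\nabla\varphi^i)\,dx\le|O_i|\,\Qc W(\xi_i)+2^{-i}\varepsilon,
\qquad
\Hd(J_{\varphi^i})+\int\min\{|\varphi^i|,1\}\,dx\le2^{-i}\varepsilon .
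\]
By (W1) and (P2), $\varphi=\sum_i\varphi^i$ belongs to $GSBV^p(\Omega)$, and $\Hd(J_\varphi)\le\varepsilon$. Up to an $\Hd$-null set, $u+\varphi$ and $u$ have the same jumps outside $J_\varphi$. So $\G(u+\varphi)$ exceeds the right-hand side of \eqref{e:formula} by at most $(1+b)\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

For part (b) we insert the test maps by composition, which preserves the constraint.

\begin{lem}\label{l:local}
Assume \textnormal{(W1)} and \textnormal{(W2)}. Let $u\in GSBV^p(\Omega)$ with $M(\nabla u)\in L^1(\Omega)$, and let $\varepsilon>0$. For a.e.\ $x_0\in\Omega$ and all small $r$, there are an open cube $Q\Subset\Omega$ of side $r$ containing $x_0$ and a map $z\in GSBV^p(\Omega)$ such that $z=u$ outside $Q$ and
\[
\int_QW(\nabla z)\,dx\le\int_Q\Qc W(\nabla u)\,dx+\varepsilon r^d,\qquad
\Hd(J_z\cap\overline Q)+\int_Q\min\{|z-u|,1\}\,dx\le\varepsilon r^d .
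\]
\end{lem}

\begin{proof}
Since $\Qc W\le W\le(1+W(I))M$, the functions $W(\nabla u)$ and $\Qc W(\nabla u)$ are integrable. Almost every $x_0$ has the following properties:
\begin{itemize}
\item $u$ is approximately differentiable at $x_0$, and $\xi=\nabla u(x_0)\in\D$;
\item $x_0$ is a Lebesgue point of $\nabla u$, $M(\nabla u)$ and $\Qc W(\nabla u)$;
\item $\Hd(J_u\cap(x_0+rY))=o(r^d)$ as $r\to0$.
\end{itemize}
Fix such a point. After translations we may assume that $x_0=0$ and $u(0)=0$. Constants below may depend on $\xi$.

\textbf{Step 1: rescaling.}
On $4Y$ let
\[
u_r(y)=u(ry)/r,\qquad m_r=\big(M(\nabla u_r\,\xi^{-1})-1\big)^+ .
\]
Then $u_r\to\xi y$ in measure and $\Hd(J_{u_r})=o(r)$. By (W2), $m_r\to0$ in measure. Moreover $m_r\le M(\nabla u_r)M(\xi^{-1})$, and the right-hand side converges in $L^1(4Y)$. Therefore
\begin{equation}\label{e:mr}
\int_{4Y}m_r\,dy\to0 .
\end{equation}
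By (P4), $u_r$ agrees with a map $\tilde u\in W^{1,p}(4Y;\R^d)$ outside a set $\omega$ with $|\omega|+\Per(\omega;4Y)=o(r)$.

Lemma \ref{l:test} gives a map $\varphi$, depending on $r$ and vanishing outside $Y$, such that
\[
|\xi^{-1}\varphi|\le\tfrac12,\qquad\Hd(J_\varphi)\le r^2,\qquad
\int_YW(\xi+\nabla\varphi)\,dy\le\Qc W(\xi)+r .
\]
Put $\Phi(y)=y+\xi^{-1}\varphi(y)$. Its gradient is bounded in $L^p(2Y)$, uniformly in $r$. For $\tau\in Y$ and $y\in2Y$ we have $\tau+\Phi(y)\in3Y$. By Fubini's theorem, all nonnegative Borel functions $f,h$ satisfy
\begin{equation}\label{e:avg}
\int_Y\int_{2Y}f(\tau+\Phi(y))\,h(y)\,dy\,d\tau\le\int_{3Y}f\,dy\ \int_{2Y}h\,dy .
\end{equation}
In particular, for a.e.\ $\tau$ the preimage of a given null set under $\tau+\Phi$ is null.

\textbf{Step 2: composition.}
For $\tau\in Y$ let
\[
\hat z_\tau=\tilde u(\tau+\Phi)\ \text{ on }2Y,\qquad
E_\tau=\{y\in Y:\tau+\Phi(y)\in\omega\}.
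\]
Take smooth maps $\tilde u_n\to\tilde u$ in $W^{1,p}(4Y)$. By \eqref{e:avg}, along a subsequence and for a.e.\ $\tau$,
\[
\tilde u_n(\tau+\Phi)\to\hat z_\tau,\qquad
\nabla\tilde u_n(\tau+\Phi)\nabla\Phi\to\nabla\tilde u(\tau+\Phi)\nabla\Phi
\qquad\text{in }L^p(2Y).
\]
The maps $\tilde u_n(\tau+\Phi)$ jump only on $J_\varphi$. Hence (P2) gives, for a.e.\ $\tau$,
\[
\hat z_\tau\in GSBV^p(2Y),\qquad
\nabla\hat z_\tau=\nabla\tilde u(\tau+\Phi)\nabla\Phi,\qquad
\Hd(J_{\hat z_\tau})\le r^2 .
\]

Next let $\chi_n$ be mollifications of $\chi_\omega$. Along a subsequence, $\chi_n(\tau+\Phi)\to\chi_{E_\tau}$ in $L^1(Y)$ for a.e.\ $\tau$. The total variation of $\chi_n(\tau+\Phi)$ in $Y$ is at most
\[
\int_Y|\nabla\chi_n|(\tau+\Phi)\,|\nabla\Phi|\,dy+r^2 .
\]
By lower semicontinuity of the total variation, Fatou's lemma and \eqref{e:avg},
\[
\int_Y\Per(E_\tau;Y)\,d\tau\le C\Per(\omega;4Y)+r^2 .
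\]
Also $\int_Y|E_\tau|\,d\tau\le C|\omega|$. The trace inequality in $BV(Y)$ now gives
\begin{equation}\label{e:per}
\int_Y\Per(E_\tau)\,d\tau=o(r).
\end{equation}

\textbf{Step 3: the competitor.}
Define on $2Y$
\[
z_\tau=\begin{cases}
\hat z_\tau&\text{in }Y\setminus E_\tau,\\
\xi\Phi&\text{in }E_\tau,\\
u_r(\tau+\cdot)&\text{in }2Y\setminus Y .
\end{cases}
\]
By (P1), $z_\tau\in GSBV^p(2Y)$ for a.e.\ $\tau$. Outside $Y$ we have $\hat z_\tau=\tilde u(\tau+\cdot)$. For a.e.\ $\tau$, the outer traces of this map and of $u_r(\tau+\cdot)$ agree at $\Hd$-a.e.\ $y\in\partial Y$ with $\tau+y\notin\omega$. Up to an $\Hd$-null set, therefore,
\[
J_{z_\tau}\cap\overline Y\subset J_{\hat z_\tau}\cup J_\varphi\cup\partial^*E_\tau\cup\{y\in\partial Y:\tau+y\in\omega\}.
\]
The $\Hd$-measure of the last set has mean value at most $2d|\omega|$ over $\tau\in Y$. Together with \eqref{e:per}, this gives
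\begin{equation}\label{e:jump}
\frac1r\int_Y\Hd(J_{z_\tau}\cap\overline Y)\,d\tau\to0 .
\end{equation}

For a.e.\ $\tau$ we have $\nabla z_\tau=\xi+\nabla\varphi$ a.e.\ in $E_\tau$, and
\[
\nabla z_\tau=\big(\nabla u_r(\tau+\Phi)\,\xi^{-1}\big)(\xi+\nabla\varphi)\qquad\text{a.e.\ in }Y\setminus E_\tau .
\]
The definition of $M$ yields
\[
\int_YW(\nabla z_\tau)\,dy\le\Qc W(\xi)+r+e(\tau),
\qquad
e(\tau):=\int_Ym_r(\tau+\Phi)\big(1+W(\xi+\nabla\varphi)\big)\,dy .
\]
By \eqref{e:mr} and \eqref{e:avg}, $\int_Ye(\tau)\,d\tau\to0$.

Finally, $ru_r\to0$ in measure and $\xi\Phi$ is uniformly bounded on $Y$. Using \eqref{e:avg} once more,
\begin{equation}\label{e:close}
\int_Y\int_Y\min\{r|z_\tau(y)-u_r(\tau+y)|,1\}\,dy\,d\tau\to0 .
\end{equation}

The quantities averaged in \eqref{e:jump} and \eqref{e:close}, and the function $e$, are nonnegative. We can therefore choose $\tau=\tau(r)$ so that all three tend to zero as $r\to0$. Let $Q=r(\tau+Y)$, which contains $0$. Set $z(x)=rz_\tau(x/r-\tau)$ in $Q$ and $z=u$ elsewhere. Since $0$ is a Lebesgue point of $\Qc W(\nabla u)$, the required estimates hold for small $r$.
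\end{proof}

\begin{proof}[Proof of Theorem \ref{t:relax}\textnormal{(b)}]
Fix $\varepsilon>0$. The closures of the cubes given by Lemma \ref{l:local} form a Vitali covering of almost all of $\Omega$. Choose finitely many of them, pairwise disjoint, such that the integral of $W(\nabla u)$ over the uncovered part of $\Omega$ is at most $\varepsilon$.

Perform the corresponding modifications of $u$, and call the result $u_\varepsilon$. It equals $u$ near $\partial\Omega$, it satisfies $\int_\Omega\min\{|u_\varepsilon-u|,1\}\,dx\le\varepsilon|\Omega|$, and
\[
\G(u_\varepsilon)\le\int_\Omega\Qc W(\nabla u)\,dx+\int_{J_u}g(x,[u],\nu_u)\,d\Hd+\varepsilon+(1+b)|\Omega|\,\varepsilon .
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:relax}\textnormal{(c)}]
Apply Lemma \ref{l:fill} to $w(x)=\xi x$ and let $\eta\to0$. Since $q=p<d$, we obtain $\Qc W(\xi)\le C(1+|\xi|^p)$ for every $\xi$.

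By part (a), $\overline\G(v)=\int_\Omega\Qc W(\nabla v)\,dx$ for Lipschitz piecewise affine maps $v$. Testing the lower semicontinuity of $\overline\G$ on simple laminates shows that $\Qc W$ is rank-one convex. Being finite, it is continuous. Thus $\int_\Omega\Qc W(\nabla u)\,dx$ is continuous under strong $L^p$ convergence of the gradients.

Let $u\in GSBV^p(\Omega)$. Truncate $u$, apply (P5), and approximate each $u_n$ in $W^{1,p}(\Omega\setminus\Gamma_n)$ by piecewise affine maps. A diagonal argument gives piecewise affine maps $v_n\in GSBV^p(\Omega)$ such that
\[
v_n\to u\ \text{ in measure},\qquad\nabla v_n\to\nabla u\ \text{ in }L^p,\qquad\limsup_{n\to\infty}\Hd(J_{v_n})\le\Hd(J_u).
\]
Part (a) and the lower semicontinuity of $\overline\G$ give the upper bound for $u$.

In particular $\int_\Omega\Qc W(\nabla u)\,dx$ is weakly$^*$ lower semicontinuous on Lipschitz maps, so $\Qc W$ is quasiconvex. It is the largest function with the stated properties by Remark \ref{r:poly}.
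\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ogden}]
Definition \ref{d:Q} gives $1+\Qc W\ge\Qc V/C=V/C$, and clearly $1+\Qc W\le CV$. For $G,F\in\D$,
\[
1+W(GF)\le C^2V(G)V(F)\le C^3V(G)\big(1+W(F)\big).
\]
Hence $M\le C^3V\le C^4(1+\Qc W)$, also outside $\D$, where all three terms are infinite. If $\Qc W(\nabla u)$ is integrable, Theorem \ref{t:relax}(b) applies. Otherwise both sides of the formula are infinite by \eqref{e:formula}.

The density $\Qc W$ satisfies (W1), with possibly different constants, and its functional $\overline\G$ is lower semicontinuous. By Theorem \ref{t:lsc}, $\Qc W$ is crack-quasiconvex. If $h\le W$ is crack-quasiconvex, then $h=\Qc h\le\Qc W$.
\end{proof}

\end{document}
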